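\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}

\title{Uniqueness of bistable fronts in a general channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a reaction-diffusion equation in an infinite channel of bounded width. The shape of the channel and the coefficients may vary arbitrarily along the axis. Apart from regularity, we assume only that the states $0$ and $1$ are uniformly stable. The known uniqueness theorems for transition fronts require the front to advance at a uniform rate, and this fails when the medium comes arbitrarily close to blocking it. We prove that stationary fronts are the only obstruction to uniqueness: if there is none, then there is at most one transition front up to time shifts. (In the presence of a drift we also assume that the interface is unbounded in the past.) This front is strictly monotone in time, crosses the whole channel and attracts all front-like solutions. Its profile is a continuous function of the medium seen from the interface, so it is also a traveling wave in Matano's sense. Finally we show that at most one front can enter a domain through a given branch, whatever the shape of that branch. The proof carries the minimality principle for limit profiles, which Matano and Jimbo used on metric graphs, over to the limits of the medium at infinity.
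\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s:intro}

Over the last two decades, transition fronts have taken the place of traveling waves in the study of heterogeneous media. For a bistable equation in a homogeneous cylinder, the traveling wave is unique, monotone in time and attracting. In this paper we ask whether these properties survive in a medium with no structure at all. The difficulty is that a bistable front can be blocked. A front that is never blocked may still be held up for longer and longer times, and then the classical comparison arguments break down. We show that the three properties hold nevertheless.

\subsection{Equation in a channel}\label{ss:equation}

Write $x=(x_1,x')\in\R^N$, $N\geq1$. All domains $\Omega\subset\R^N$ in this paper are uniformly of class $C^{2,\alpha}$. We call $\Omega$ a \emph{channel} if, for some $\rho>0$,
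\begin{itemize}\setlength\itemsep{0pt}
\item[(C1)] $|x'|\leq\rho$ on $\Omega$, and $x_1$ takes all real values on $\Omega$;
\item[(C2)] any $x,y\in\Omega$ are joined by a path in $\Omega$ of length at most $\rho(1+|x_1-y_1|)$.
\end{itemize}
A channel may widen, narrow, contain holes, or split and merge again, infinitely often. We study solutions $0\leq u\leq1$ of
\begin{equation}\label{RD}
\partial_tu=\LL u+f(x,u)\ \ \hbox{in }\Omega,\qquad \nu\cdot A\nabla u=0\ \ \hbox{on }\partial\Omega,
\end{equation}
where $\LL u={\rm div}(A(x)\nabla u)+b(x)\cdot\nabla u$ and $\nu$ is the outer normal. The matrix $A$ is symmetric, uniformly elliptic and bounded in $C^{1,\alpha}(\R^N)$, and $b$ is bounded in $C^\alpha(\R^N)$.

The function $f$ is Lipschitz on $\R^N\times[0,1]$ with constant $K$. Its derivative $\partial_sf$ exists and is Lipschitz on $\R^N\times[\eta,1-\eta]$ for every $\eta>0$. For some $\sigma>0$ and $\delta_0\in(0,\frac12)$,
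\begin{equation}\label{f}
f(x,0)=f(x,1)=0,\qquad \partial_sf(x,s)\leq-\sigma\ \ \hbox{for }s\in(0,\delta_0]\cup[1-\delta_0,1).
\end{equation}
We assume nothing about the other zeros of $f$ or the sign of $\int_0^1f\,ds$. The quadruple $E=(\Omega,A,b,f)$ is called the \emph{medium}. We also call $E$ a channel when $\Omega$ is one.

\subsection{Formulation of the problem}\label{ss:formulation}

The following notion is due to Berestycki and Hamel \cite{BH}.

\begin{df}\label{def:front}
A \emph{transition front}, or simply a \emph{front}, is a solution $0<u<1$ of \eqref{RD} defined for all $t\in\R$, for which there is a function $X(t)$, the \emph{interface}, such that
\begin{equation}\label{front}
u(t,x)\to1\ \ \hbox{as }x_1-X(t)\to-\infty,\qquad u(t,x)\to0\ \ \hbox{as }x_1-X(t)\to+\infty,
\end{equation}
uniformly in $t$ and $x'$. A front is \emph{stationary} if it does not depend on $t$. If \eqref{front} is required only for $t\leq0$, we speak of an \emph{ancient front}.
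\end{df}

Stationary fronts are the states that block propagation. There can be many of them, and further fronts can connect one to another; see \cite{DHZ,MOS}. The natural uniqueness problem is therefore the following.
\begin{quote}
\emph{If a channel has no stationary front, is its front unique up to time shifts, monotone in time, and attracting?}
\end{quote}
Positive answers are known for \emph{uniform invasions}, that is, under the hypothesis
\begin{equation}\label{uniform}
X(t+\tau)-X(t)\to+\infty\ \ \hbox{as }\tau\to+\infty,\quad\hbox{uniformly in }t.
\end{equation}
In periodic media this hypothesis is harmless. In other media it does not follow from the absence of stationary fronts, even when the medium is quasi-periodic and one-dimensional.

\begin{exmp}\label{ex:waiting}
Let $V(y)=\frac1{16}\big(2-\cos y-\cos(1+\sqrt2\,y)\big)$. Then $0<V\leq\frac14$, $|V'|\leq\frac14$ and $\inf V=0$. The function
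\[
f(x,s)=s(1-s)\Big(2s-1+V\big(x+\log\tfrac{s}{1-s}\big)\Big)
\]
satisfies our hypotheses. If $X'=V(X)$, then $u=1/(1+e^{x-X(t)})$ solves $\partial_tu=\partial_x^2u+f(x,u)$ on $\R$. This front crosses the whole line. The time it needs to cross a unit interval is unbounded, so \eqref{uniform} fails. \qed
\end{exmp}

We now review earlier work. The homogeneous case goes back to Fife and McLeod \cite{FM}. Berestycki and Hamel \cite{BH} proved in general domains that uniform invasions are monotone in time, and they compared two such fronts whose interfaces stay at a bounded distance. On the line, uniqueness and stability were proved in \cite{MNRR} for ignition reactions, and by Zlato\v s \cite{Zl} for bistable reactions under conditions that keep the speed positive. Ding, Hamel and Zhao \cite{DHZ} treated periodic bistable media with a moving pulsating front. Nadin \cite{Na} singled out a steepest entire solution of general one-dimensional equations.

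In domains with a variable cross section or several branches, uniqueness of the incoming front has been studied in \cite{BBC,Pa,Guo,MJ}; see also \cite{GHS}, and \cite{YSW} for combustion reactions. In these works the incoming branch is straight, or asymptotically straight, or is assumed to carry a front of positive speed.

A second notion of traveling wave was proposed by Matano. It requires the profile near the interface to depend continuously on the medium seen from there; see \cite{Sh,LMN,Na}. Lou, Matano and Nakamura \cite{LMN} studied such waves for a curvature flow of curves in a recurrent saw-toothed strip. They proved stability and described ``virtual pinning'', in which a wave crosses the strip with zero average speed. This is the closest earlier work that allows \eqref{uniform} to fail. For \eqref{RD} we know of no uniqueness or stability theorem for moving fronts that covers this situation.

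Our method starts from an idea of Matano and Jimbo \cite{MJ}, who build on \cite{BHM}. They compare ancient solutions using only the stability of $0$ and $1$. They deduce that the limit profile of the incoming front is minimal among all barriers, and hence stable. We apply this idea in the limits of the medium at infinity, where a long delay of the front becomes actual blocking. The front leaves in each limit medium a continuous family of subsolutions. Every barrier there is a member of this family, so barriers are totally ordered and neutrally stable. We then show that this neutrality can replace \eqref{uniform}.

We also use three classical devices: sliding in time as in \cite{BH}, the super- and subsolutions of \cite{FM}, and the decay of sign-changing solutions relative to positive ones, known as exponential separation \cite{Hu,HP}.

\subsection{Organization of the paper}

Section~\ref{s:main} states the results on uniqueness, attractivity, the profile, and fronts entering through a branch. Section~\ref{s:prelim} collects standard facts and the comparison lemmas. The proofs are in Section~\ref{s:proof}, whose central step is the ordering principle of Proposition~\ref{prop:order}.

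%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}\label{s:main}

Throughout, $\|\cdot\|$ is the supremum norm in $x$, and $z^\pm=\max(\pm z,0)$.

\subsection{Uniqueness and monotonicity}

\begin{thm}[Uniqueness]\label{thm:unique}
Let $E$ be a channel with no stationary front, and let $u$ be a front in $E$. If $b\not\equiv0$, assume also that $X$ is unbounded on $(-\infty,0]$. Then:
\begin{itemize}\setlength\itemsep{0pt}
\item[{\rm(i)}] either $\partial_tu>0$ everywhere and $X(t)\to\pm\infty$ as $t\to\pm\infty$, or $\partial_tu<0$ everywhere and $X(t)\to\mp\infty$ as $t\to\pm\infty$;
\item[{\rm(ii)}] every front in $E$ is a time shift of $u$.
\end{itemize}
Conversely, a channel that has a front with one of the two behaviors of $X$ in {\rm(i)} has no stationary front.
\end{thm}

The substitution $u(t,x_1,x')\mapsto1-u(t,-x_1,x')$ preserves our hypotheses and exchanges the two cases in (i). From now on we call a front \emph{crossing} if $X(t)\to\pm\infty$ as $t\to\pm\infty$.

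\begin{rem}
We do not address existence, which can fail under \eqref{f} even for homogeneous multistable equations \cite{FM}. We do not know whether the extra assumption in the case $b\not\equiv0$ can be removed. \qed
\end{rem}

\subsection{Behavior of general solutions}

\begin{thm}[Attractivity]\label{thm:attract}
Let $U$ be a crossing front in a channel. Let $u$ solve \eqref{RD} for $t>0$ with continuous initial data $0\leq u_0\leq1$ such that
\[
\liminf_{x_1\to-\infty}u_0>1-\frac{\delta_0}2,\qquad \limsup_{x_1\to+\infty}u_0<\frac{\delta_0}2 .
\]
Then there is $\tau\in\R$ such that $\|u(t)-U(t+\tau)\|\to0$ as $t\to+\infty$.
\end{thm}

\subsection{Dependence of the profile on the medium}

Let $E^y$ be the medium $E$ translated so that $ye_1$ becomes the origin. The \emph{hull} $\HH(E)$ is the set of all local limits of sequences $E^{y_k}$; see Section~\ref{ss:limits}. In any medium we define the weighted mean
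\[
\mu(v)=\int_\Omega v\,e^{-|x|}dx\Big/\int_\Omega e^{-|x|}dx .
\]

\begin{thm}[Continuity of the profile]\label{thm:profile}
Suppose that the channel $E$ has a crossing front. For each $E'\in\HH(E)$ and $\theta\in(0,1)$, there is exactly one function $\Psi(E',\theta)$ that has mean $\theta$ and is a time slice of a front in $E'$. The map $\Psi$ is continuous with respect to locally uniform convergence.
\end{thm}

Let $U$ be the crossing front, and choose $\xi(t)$ so that $U(t,\cdot+\xi(t)e_1)$ has mean $\frac12$ in $E^{\xi(t)}$. Then $\xi-X$ is bounded, and the theorem gives
\[
U(t,\cdot+\xi(t)e_1)=\Psi\big(E^{\xi(t)},\tfrac12\big).
\]
This is Matano's property. The theorem includes those media in the hull that have stationary fronts, which do occur in Example~\ref{ex:waiting}.

\subsection{Fronts entering through a branch}

We say that $\Omega$ \emph{has a branch} if $\Omega\cap\{x_1<0\}$ is unbounded and its points satisfy $|x'|\leq\rho$ and (C2). The rest of $\Omega$ is arbitrary. A \emph{front from infinity} is an ancient front with $X(t)\to-\infty$ as $t\to-\infty$.

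\begin{thm}[Front from infinity]\label{thm:branch}
If $\Omega$ has a branch, there is at most one front from infinity up to time shifts. It satisfies $\partial_tu>0$. Its limit profile $\widehat v=\lim_{t\to+\infty}u(t)$ lies below every stationary supersolution $0\leq v\leq1$ of \eqref{RD} that tends to $1$ as $x_1\to-\infty$.
\end{thm}

This is the counterpart of the uniqueness and minimality statements in \cite[Theorems 1.3 and 2.2]{MJ}. Here the branch need not carry any traveling wave, and the front need not have a speed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{s:prelim}

\subsection{Standard facts and limits of a front}\label{ss:limits}

Let $S(t)$ be the solution operator of \eqref{RD}. The difference of two solutions, and the time derivative of a solution, satisfy a linear problem
\begin{equation}\label{linear}
\partial_tz=\LL z+c(t,x)z,\qquad \nu\cdot A\nabla z=0\ \ \hbox{on }\partial\Omega,\qquad |c|\leq K.
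\end{equation}
For bounded solutions, $\|z^\pm(t)\|\leq e^{K(t-s)}\|z^\pm(s)\|$ when $s\leq t$.

We use the comparison principle, the strong maximum principle together with Hopf's lemma, and uniform parabolic estimates up to the boundary \cite{Li}. We also use the Harnack inequality up to the boundary \cite{Hu} in the following form. For each $R\geq1$ there is $C$ such that every solution $z\geq0$ of \eqref{linear} on $[s-\frac12,t]$ satisfies
\[
z(s,x)\leq Cz(t,y)
\]
whenever $\frac12\leq t-s\leq R$ and $x,y$ are joined by a path in $\overline\Omega$ of length at most $R$.

Let $E$ be a channel. Every sequence $E^{y_k}$ has a subsequence along which the boundaries converge in $C^2_{\rm loc}$ and the coefficients converge locally uniformly. The limit is a channel with the same constants. The same holds in a domain with a branch if $y_k\to-\infty$. By the parabolic estimates, bounded solutions converge along a further subsequence to solutions in the limit medium.

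Let $u$ be a front. Since $\partial_tu$ is bounded, following a point where $u=\frac12$ shows that $X$ has bounded oscillation on unit time intervals. We may thus assume that $X$ is Lipschitz. By the parabolic estimates, $\partial_tu\to0$ uniformly as $|x_1-X(t)|\to\infty$. We fix $M$ such that
\[
u\geq1-\frac{\delta_0}2\ \ \hbox{if }x_1\leq X(t)-M,\qquad u\leq\frac{\delta_0}2\ \ \hbox{if }x_1\geq X(t)+M,
\]
and call $\CC(t)=\{x\in\overline\Omega:|x_1-X(t)|\leq M\}$ the \emph{core}.

For any sequence $t_k$, a subsequence of $u(t_k+t,x+X(t_k)e_1)$ converges to a front $w$ in a limit medium, with interface $Y(t)=\lim\big(X(t_k+t)-X(t_k)\big)$. We call $w$ a \emph{limit} of $u$, and an \emph{$\alpha$-limit} if $t_k\to-\infty$. The convergence in \eqref{front} holds for all limits at a common rate. Ancient fronts in a channel and fronts from infinity also have $\alpha$-limits. By a diagonal argument, every limit of an $\alpha$-limit is an $\alpha$-limit.

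\subsection{Comparison of ancient solutions}

The next lemma is a quantitative form of \cite[Lemmas 4.2 and 4.3]{MJ}.

\begin{lem}\label{lem:tail}
Let $z$ be a subsolution of \eqref{linear} on $[s,t]$ that is bounded above. Suppose that at each point outside a set $D\subset[s,t]\times\overline\Omega$ we have $z\leq0$ or $c\leq-\sigma$. Then
\begin{equation}\label{tail}
\|z^+(t)\|\leq\max\Big\{e^{-\sigma(t-s)}\|z^+(s)\|,\ \sup_{(\tau,x)\in D}e^{-\sigma(t-\tau)}z^+(\tau,x)\Big\}.
\end{equation}
In particular, if these hypotheses hold on $(-\infty,t]$ and $z\leq0$ on $D$, then $z\leq0$.
\end{lem}

\begin{proof}
Let $B$ be the right-hand side of \eqref{tail}, and put $y=z-Be^{\sigma(t-\tau)}$. Then $y\leq0$ at time $s$ and on $D$. Wherever $y>0$, we have $c\leq-\sigma$ and so $\partial_\tau y-\LL y\leq-\sigma y$. The maximum principle gives $y\leq0$. For the last statement let $s\to-\infty$.
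\end{proof}

For $z=u-v$, the inequality $c\leq-\sigma$ holds at every point where $u>v$ and either $u\leq\delta_0$ or $v\geq1-\delta_0$.

\begin{lem}\label{lem:touch}
Let $c=c(x)$ satisfy $c\leq-\sigma$ outside a compact set $Z\subset\overline\Omega$. Let $\psi\geq0$, $\psi\not\equiv0$, be a bounded stationary subsolution of \eqref{linear}, and let $v>0$ be a stationary supersolution. Then $\psi$ is a constant multiple of $v$.
\end{lem}

\begin{proof}
Let $\lambda=\max_Z\psi/v$. By Lemma~\ref{lem:tail}, $\psi-\lambda v\leq0$ everywhere. This function vanishes somewhere, so it vanishes identically.
\end{proof}

\subsection{Barriers}

In a channel, a \emph{profile} is a Lipschitz function $\overline\Omega\to[0,1]$ that tends to $1$ as $x_1\to-\infty$ and to $0$ as $x_1\to+\infty$. A profile $\chi$ is a \emph{barrier} if $S(t)\chi\leq\chi$ for all $t\geq0$. A profile $\gamma$ is a \emph{lower profile} if $S(t)\gamma\geq\gamma$ for all $t\geq0$. In that case $S(t)\gamma$ is nondecreasing in $t$.

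\begin{lem}\label{lem:barrier}
Let $\gamma$ be a lower profile and $\chi$ a barrier.
\begin{itemize}\setlength\itemsep{0pt}
\item[{\rm(i)}] If $\gamma<\chi$ on the compact set $Z=\{\gamma\geq\delta_0/2\}\cap\{\chi\leq1-\delta_0/2\}$, then $\gamma\leq\chi$ everywhere.
\item[{\rm(ii)}] If $\gamma\leq\chi$ with equality at some point, then $\gamma=\chi$ is a stationary front.
\item[{\rm(iii)}] If $w$ is a front whose interface is bounded below on $(-\infty,0]$, then $\inf_{t\leq0}w(t)$ is a barrier.
\end{itemize}
\end{lem}

\begin{proof}
(i) For small $t$, the functions $S(t)\gamma$ and $S(t)\chi$ are uniformly close to $\gamma$ and $\chi$. Hence, wherever $S(t)\gamma>S(t)\chi$, we have $S(t)\gamma\leq\delta_0$ or $S(t)\chi\geq1-\delta_0$. By Lemma~\ref{lem:tail},
\[
\|(\gamma-\chi)^+\|\leq\|(S(t)\gamma-S(t)\chi)^+\|\leq e^{-\sigma t}\|(\gamma-\chi)^+\|,
\]
so $\gamma\leq\chi$.

(ii) We have $\gamma\leq S(t)\gamma\leq S(t)\chi\leq\chi$. The strong maximum principle gives $S(t)\gamma=S(t)\chi$ for $t>0$. Thus all four functions coincide.

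(iii) The infimum $\chi$ is a profile, and $S(\tau)\chi\leq\inf_{t\leq0}w(t+\tau)\leq\chi$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main results}\label{s:proof}

\subsection{Minimality and neutrality in the limit media}

\begin{df}
A channel is \emph{neutral} if it has the following three properties.
\begin{itemize}\setlength\itemsep{0pt}
\item[(N1)] Every barrier is a stationary front.
\item[(N2)] Any two stationary fronts are ordered.
\item[(N3)] For each stationary front $p$, problem \eqref{linear} with $c=\partial_sf(x,p)$ has a bounded positive stationary solution.
\end{itemize}
\end{df}

A channel without barriers is trivially neutral. We show that any medium through which a front has passed is neutral as well.

\begin{lem}[Sweeping family]\label{lem:sweep}
Let $u$ be a front, or a front from infinity, with \eqref{front} valid on intervals $[s_k,t_k]$. Suppose that $X(s_k)-y_k\to-\infty$ and that $E^{y_k}$ converges to a channel $E'$. Put $u_k(t)=u(t,\cdot+y_ke_1)$ and $\theta_1=\liminf\mu(u_k(t_k))$.

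Then $E'$ has a nondecreasing family of lower profiles $\gamma_\theta$, $0<\theta<\theta_1$, with $\mu(\gamma_\theta)=\theta$. The family is continuous in the supremum norm, and $\sup_{x_1\geq a}\gamma_\theta\to0$ as $\theta\to0$ for every $a\in\R$.
\end{lem}

\begin{proof}
For $s_k\leq t\leq t_k$ let $g_k(t)=\sup_{s_k\leq s\leq t}u_k(s)$. These functions are uniformly Lipschitz in $x$, and continuous and nondecreasing in $t$. They satisfy \eqref{front} at the same rate as $u$, with the interface $\max_{[s_k,t]}X-y_k$.

Since $\mu(g_k(s_k))\to0$, for each $\theta\in(0,\theta_1)$ and large $k$ there is a time $t_k^\theta$ with $\mu(g_k(t_k^\theta))=\theta$. The corresponding interfaces are bounded, because $0<\theta<1$. Along a subsequence, $g_k(t^\theta_k)$ therefore converges to a profile $\gamma_\theta$ for all rational $\theta$.

For $\theta<\theta'$ the difference $\gamma_{\theta'}-\gamma_\theta$ is nonnegative and has mean $\theta'-\theta$. It is uniformly Lipschitz, and uniformly small at infinity when $\theta,\theta'$ stay in a compact subinterval. Thus the family extends continuously to all $\theta$. As $\theta\to0$, its interface tends to $-\infty$.

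Finally, fix $\tau>0$. In the medium $E^{y_k}$ we have $S(\tau)g_k(t)\geq u_k(s+\tau)$ for $s_k\leq s\leq t$. Hence
\[
g_k(t)\leq\max\Big\{S(\tau)g_k(t),\ \sup_{s_k\leq s\leq s_k+\tau}u_k(s)\Big\}.
\]
The last supremum tends to $0$ locally uniformly. In the limit, $\gamma_\theta\leq S(\tau)\gamma_\theta$.
\end{proof}

\begin{lem}[Neutrality]\label{lem:neutral}
If moreover $X(t_k)-y_k\to+\infty$, then $E'$ is neutral.
\end{lem}

\begin{proof}
Now $\theta_1=1$. Let $\chi$ be a barrier in $E'$. For small $\theta$, the set $Z$ in Lemma~\ref{lem:barrier} (i) is empty, so $\gamma_\theta\leq\chi$. Let $\theta_0\leq\mu(\chi)<1$ be the largest $\theta$ with this property. If $\gamma_{\theta_0}<\chi$ everywhere, then Lemma~\ref{lem:barrier} (i) applies to slightly larger $\theta$, a contradiction. By Lemma~\ref{lem:barrier} (ii), $\chi=\gamma_{\theta_0}$ is a stationary front. This proves (N1) and (N2).

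To prove (N3), let $p=\gamma_{\theta_0}$ be a stationary front. First let $\theta_j\downarrow\theta_0$. Put
\[
y_j(t)=S(t)\gamma_{\theta_j}-p,\qquad \ep_j=\|y_j(0)\|\to0.
\]
Then $y_j$ is nondecreasing in $t$, and $0\leq y_j\leq e^{Kt}\ep_j$. For large $j$ and $t\leq1$, its potential is at most $-\sigma$ outside the core of $p$. Since $\|y_j(1)\|\geq\ep_j$, estimate \eqref{tail} shows that the maximum of $y_j(1)$ over this core is at least $\ep_j$. So a subsequence of $y_j/\ep_j$ converges to a nonzero solution $y\geq0$ of the linearized equation, with $\partial_ty\geq0$. In particular, $y(2)$ is a bounded nonzero stationary subsolution.

Next let $\theta_j\uparrow\theta_0$. The functions $p-S(t)\gamma_{\theta_j}$ are positive for $t>0$ and nonincreasing in $t$. Normalize them to equal $1$ at a fixed point at time $3$. By the Harnack inequality and monotonicity, they are then locally bounded for $t\geq1$. A limit $\widetilde y$ solves the linearized equation with $\partial_t\widetilde y\leq0$. So $\widetilde y(2)$ is a positive stationary supersolution.

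By Lemma~\ref{lem:touch}, $y(2)$ is a positive multiple of $\widetilde y(2)$. It is therefore a bounded positive solution.
\end{proof}

\subsection{The linearized equation along a front}

In this subsection, $w$ is a front all of whose limits lie in neutral media. We first show that $w$ cannot slow down exponentially fast.

\begin{lem}\label{lem:slow}
Suppose that $\varphi=|\partial_tw|>0$ everywhere, and let $m(t)=\min_{\CC(t)}\varphi(t,\cdot)$. Then there is $\kappa>0$ such that
\begin{equation}\label{slow}
m(t)\geq\kappa e^{-\sigma(t-s)/4}m(s)\qquad\hbox{for all }t\geq s+1 .
\end{equation}
\end{lem}

\begin{proof}
We claim that there are $\delta>0$ and $T_*\geq1$ with the following property: if $\|\varphi(t)\|\leq\delta$, then $m(t+T)\geq e^{-\sigma T/4}m(t)$ for some $T\in[1,T_*]$.

Otherwise there are times $t_k$ such that $\|\varphi(t_k)\|\to0$ and
\[
m(t_k+T)<e^{-\sigma T/4}m(t_k)\qquad\hbox{for }1\leq T\leq k.
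\]
The limit of $w$ along a subsequence equals a stationary front $p$ for $t\geq0$. Choose a smooth function $0\leq\eta\leq1$, $\eta\not\equiv0$, compactly supported in the part $\{|x_1|<M\}$ of the limit domain. Let $\zeta$ solve the linearized equation at $p$ with $\zeta(0)=\eta$.

After recentering, $\varphi(t_k)/m(t_k)\geq\eta$. By comparison and passage to the limit, for each $T\geq1$ we have $\zeta(T,x)\leq e^{-\sigma T/4}$ at some point $x$ of a fixed bounded set. The Harnack inequality gives $\zeta\leq Ce^{-\sigma t/4}$ on the core of $p$. By \eqref{tail} this bound holds everywhere. Thus $v=\int_0^\infty\zeta\,dt$ is positive and satisfies
\[
\LL v+\partial_sf(x,p)v=-\eta .
\]
This contradicts (N3) and Lemma~\ref{lem:touch}, and the claim follows.

If instead $\|\varphi(t)\|>\delta$, then $\varphi(t)>\delta$ at a point within a bounded distance of the interface. The Harnack inequality then gives $m(t+1)\geq\delta'$ for a constant $\delta'>0$.

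Using the two alternatives, we obtain times $s=t_0<t_1<\cdots$ with gaps in $[1,T_*]$ such that
\[
m(t_j)\geq\kappa_0e^{-\sigma(t_j-s)/4}m(s),\qquad\kappa_0=\min\{1,\delta'/\sup m\}.
\]
Given $t\geq s+1$, choose $j$ with $1\leq t-t_j\leq T_*+1$. One more use of the Harnack inequality proves \eqref{slow}.
\end{proof}

\begin{lem}\label{lem:linear}
Suppose that $w$ is stationary for $t\geq0$, or that $|\partial_tw|>0$ everywhere. Let $\zeta$ solve \eqref{linear} for $t>0$ with $c=\partial_sf(x,w)$, and let $\zeta$ be bounded on bounded time intervals. Then $\zeta$ is bounded, and
\[
\liminf_{t\to\infty}\|\zeta^+(t)\|=0\qquad\hbox{or}\qquad\liminf_{t\to\infty}\|\zeta^-(t)\|=0 .
\]
\end{lem}

\begin{proof}
In the stationary case let $\varphi$ be the solution in (N3). Otherwise let $\varphi=|\partial_tw|$. In both cases $\varphi$ is a bounded positive solution of \eqref{linear}, and $\varphi\geq\kappa_1e^{-\sigma t/4}$ on $\CC(t)$ for $t\geq1$, with some $\kappa_1>0$. Put $B=e^\sigma\|\zeta(1)\|$ and
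\[
\Lambda(t)=\frac{(K+\sigma)B}{\kappa_1}\int_1^te^{-3\sigma s/4}ds .
\]
Since $c\leq-\sigma$ outside the core, $\Lambda(t)\varphi+Be^{-\sigma t}$ is a supersolution. Therefore
\[
|\zeta|\leq\Lambda(\infty)\varphi+Be^{-\sigma t}\qquad(t\geq1).
\]
So $\zeta$ is bounded. The proof is also complete if $\liminf_{t\to\infty}\|\varphi(t)\|=0$.

In the remaining case, the Harnack inequality gives $\varphi\geq m_0>0$ on $\CC(t)$ for large $t$. Let
\[
\lambda=\limsup_{t\to\infty}\max_{\CC(t)}\frac\zeta\varphi,\qquad y=\lambda\varphi-\zeta .
\]
Then $y^-\to0$ on the cores, and \eqref{tail} gives $\|y^-(t)\|\to0$. If $\lambda\leq0$, it follows that $\|\zeta^+(t)\|\to0$.

Let $\lambda>0$. Choose $t_j\to\infty$ and $x_j\in\CC(t_j)$ with $y(t_j,x_j)\to0$, and fix $T>1$. The nonnegative solution with data $y^+$ at time $t_j-T-1$ differs from $y$ by $o(1)$ up to time $t_j$. By the Harnack inequality, $y\to0$ uniformly on the cores for $t_j-T\leq t\leq t_j-1$. Hence $\zeta>0$ on these cores for large $j$. Now \eqref{tail} gives $\|\zeta^-(t_j-1)\|\leq Ce^{-\sigma(T-1)}$, where $C$ is a bound for $|\zeta|$. As $T$ is arbitrary, the lemma follows.
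\end{proof}

\subsection{The ordering principle}

\begin{prop}\label{prop:order}
Let $u,\widetilde u$ be two ancient fronts in a channel, or two fronts from infinity in a domain with a branch. Assume that all $\alpha$-limits of $u$ lie in neutral media. Then:
\begin{itemize}\setlength\itemsep{0pt}
\item[{\rm(a)}] $\partial_tu\geq0$ everywhere, or $\partial_tu\leq0$ everywhere;
\item[{\rm(b)}] $u\geq\widetilde u$ everywhere, or $u\leq\widetilde u$ everywhere.
\end{itemize}
\end{prop}

\begin{proof}
We prove (a) first and then (b). The two arguments run in parallel, so we present them together. In case (a) put $z=\partial_tu$ and $\widetilde u=u$. In case (b) put $z=u-\widetilde u$. We measure the change of sign of $z$ by the bounded function
\[
\Pi(t)=\|z^+(t)\|\,\|z^-(t)\| .
\]
If $z$ takes both signs, then by comparison $\Pi(t)>0$ for all sufficiently negative $t$. It thus suffices to prove that $\Pi$ vanishes for such $t$.

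\medskip\noindent
\emph{Step 1. We show that $\liminf_{t\to-\infty}\Pi(t)=0$.}

This is clear if $X-\widetilde X$ is unbounded as $t\to-\infty$, so assume that it is bounded. We take limits of $u$ and $\widetilde u$ along the same times and with the same translations. It is enough to find an $\alpha$-limit pair for which the limit of $z$ has one sign.

Suppose first that some $\alpha$-limit $w$ of $u$ has an interface bounded below on $(-\infty,0]$. By Lemma~\ref{lem:barrier} (iii) and (N1), $p=\inf_{t\leq0}w(t)$ is a stationary front, and $w\geq p$ at all times. Fix $x_0$ and choose $t_j\leq0$ with $w(t_j,x_0)\to p(x_0)<1$. The interfaces at these times are bounded. A limit of $w(t_j+\cdot)$ touches $p$ from above, so it equals $p$. This settles case (a).

In case (b), the accompanying limit of $\widetilde u$ has a bounded interface. The same argument makes a further limit of it stationary, while $p$ is unchanged. The two stationary fronts are ordered by (N2).

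Suppose next that no such $\alpha$-limit exists. By compactness there is $T$ such that, for every sufficiently negative $t$, some $s\in[t-T,t]$ satisfies $X(s)\leq X(t)-1$. We iterate this and use that $X$ is Lipschitz. It follows that the interface of every $\alpha$-limit satisfies
\begin{equation}\label{ballistic}
Y(t)-Y(t-\tau)\geq\tau/T-C\qquad(t\in\R,\ \tau\geq0).
\end{equation}
We can now slide in time as in \cite{BH}. Let $(w,\widetilde w)$ be an $\alpha$-limit pair. By \eqref{ballistic} and Lemma~\ref{lem:tail}, $\widetilde w\leq w(\cdot+\tau)$ for all large $\tau$. This inequality fails for very negative $\tau$. Let $\tau_*$ be the least number such that it holds for all $\tau\geq\tau_*$.

Take a slab $|x_1-Y(t)|\leq M'$ that contains the cores of $\widetilde w(t)$ and of $w(t+\tau)$ for all $t$ and all $|\tau-\tau_*|\leq1$. If $w(\cdot+\tau_*)-\widetilde w$ had a positive infimum on this slab, Lemma~\ref{lem:tail} would allow us to decrease $\tau_*$. So the infimum is zero. By the strong maximum principle, a further limit pair satisfies $\widetilde w'=w'(\cdot+\tau_*)$.

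In case (a) we have $\widetilde w'=w'$, and $w'$ is not periodic in time, by \eqref{ballistic}. Hence $\tau_*=0$, and $w$ is nondecreasing in time. In case (b), $w'$ is monotone by (a), so $w'$ and $\widetilde w'$ are ordered.

\medskip\noindent
\emph{Step 2. There are $\eta>0$, $T_*\geq1$ and $t_*<0$ with the following property. If $s\leq t_*$ and $\Pi(s)\leq\eta$, then $\Pi(s+T)\leq\frac12\Pi(s)$ for some $T\in[1,T_*]$.}

If not, there are $s_k\to-\infty$ such that $0<\Pi(s_k)\to0$ and
\begin{equation}\label{nocontraction}
\Pi(s_k+T)>\tfrac12\Pi(s_k)\qquad(1\leq T\leq k).
\end{equation}
Let $z_k$ be the function $z$ recentered at $(s_k,X(s_k))$, and let $c_k$ be its potential. Put $a_k^\pm=\|z_k^\pm(0)\|$. We pass to subsequences freely. Replacing $z$ by $-z$ if necessary, we may assume $a_k^+\geq a_k^-$. Then $a_k^-\to0$.

\smallskip
\emph{Case 1: $a_k^+\geq a>0$.} Fix $T>1$. We claim that for large $k$ and $1\leq t\leq T$, we have $c_k\leq-\sigma$ wherever $z_k<0$.

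If $|X(s_k)-\widetilde X(s_k)|\to\infty$, then $z_k$ is the leading front minus the trailing one. At each point the trailing front is at most $\delta_0$ or the leading one is at least $1-\delta_0$, and the claim follows.

Otherwise $z_k$ converges to a solution that is nonnegative and nonzero at $t=0$, hence positive for $t>0$. So $z_k>0$ on both cores and between them. Elsewhere $c_k\leq-\sigma$, which proves the claim.

By \eqref{tail} we obtain
\begin{equation}\label{negdecay}
\|z_k^-(T)\|\leq e^{K-\sigma(T-1)}a_k^- .
\end{equation}
Also $\|z_k^+(T)\|\leq Ca_k^+/a$, where $C$ is a bound for $|z|$. For large $T$ this contradicts \eqref{nocontraction}.

\smallskip
\emph{Case 2: $a_k^+\to0$.} Let $w$ be the limit of $u$ along $s_k$. In case (a), $w$ is stationary for $t\geq0$. In case (b), $w$ is monotone by (a), so it is stationary or $|\partial_tw|>0$. Thus Lemma~\ref{lem:linear} applies to $w$.

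On bounded intervals of $t\geq0$, the functions $z_k$ tend to $0$ uniformly. Hence $c_k\to\partial_sf(x,w)$ locally uniformly, and $c_k\leq-\sigma$ outside the core of $u$ for large $k$.

Let $v_k$ be any solutions of the equations with potentials $c_k$, such that $\|v_k(0)\|\leq1$ and $v_k\to v$ locally uniformly for $t>0$. Then \eqref{tail} gives, for each $T\geq1$,
\begin{equation}\label{transfer}
\limsup_{k\to\infty}\|v_k^\pm(T)\|\leq e^{K-\sigma(T-1)}+\sup_{1\leq t\leq T}e^{-\sigma(T-t)}\|v^\pm(t)\| .
\end{equation}
Apply this first with $v_k(0)\equiv1$. The limit $v$ is bounded by Lemma~\ref{lem:linear}. By comparison, there is $C_0$ independent of $T$ such that
\begin{equation}\label{bounded}
\|z_k^\pm(T)\|\leq C_0a_k^\pm\qquad\hbox{for large }k .
\end{equation}

Now let $\zeta=\lim z_k/a_k^+$ and $\beta=\lim a_k^-/a_k^+$. If $\beta=0$ and $\zeta\not\equiv0$, then $\zeta>0$ for $t>0$. So $z_k>0$ on the cores for $1\leq t\leq T$ and large $k$, and \eqref{negdecay} holds. Together with \eqref{bounded}, this contradicts \eqref{nocontraction}.

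It remains to treat the cases $\beta>0$ and $\zeta\equiv0$. By Lemma~\ref{lem:linear}, $\zeta$ is bounded, and one of its parts $\zeta^*\in\{\zeta^+,\zeta^-\}$ satisfies $\liminf\|\zeta^*(t)\|=0$. If $\zeta\equiv0$, we take $\zeta^*=\zeta^+$.

The norm $\|\zeta^*\|$ grows at most like $e^{Kt}$. It is therefore arbitrarily small on arbitrarily long time intervals. Let $\ep>0$, and take $T$ at the end of a suitable such interval. By \eqref{transfer}, the corresponding part of $z_k(T)$ has norm at most $\ep a_k^+$ for large $k$. With \eqref{bounded} we get
\[
\Pi(s_k+T)\leq
\begin{cases}
C_0\,\ep\,\Pi(s_k)&\hbox{if }\zeta^*=\zeta^+,\\[2pt]
(2C_0\ep/\beta)\,\Pi(s_k)&\hbox{if }\zeta^*=\zeta^- .
\end{cases}
\]
For small $\ep$, this again contradicts \eqref{nocontraction}.

\medskip\noindent
\emph{Step 3. Conclusion.}

Fix $t\leq t_*$. By Step 1 there are $s_k\to-\infty$ with $\Pi(s_k)\to0$. Starting from $s_k$, we apply Step 2 repeatedly until we reach a time in $(t-T_*,t]$. This gives $\Pi(t)\leq e^{2KT_*}\Pi(s_k)$. Letting $k\to\infty$, we find $\Pi(t)=0$.
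\end{proof}

\subsection{Proof of uniqueness and of the continuity of the profile}

We first record a consequence of the preceding results.

\begin{lem}\label{lem:hull}
Suppose that the channel $E$ has a crossing front. Then every $E'\in\HH(E)$ is neutral, and any two time slices of fronts in $E'$ are ordered. Two fronts in $E'$ that agree at one point $(t,x)$ are identical.
\end{lem}

\begin{proof}
For any sequence $y_k$, the crossing front provides intervals as required in Lemmas~\ref{lem:sweep} and \ref{lem:neutral}. So all media in $\HH(E)$ are neutral. The limits of any front in $E'$ lie in $\HH(E)$. Hence Proposition~\ref{prop:order} applies to any two fronts in $E'$ and to their time shifts. The last statement follows from the strong maximum principle and forward uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
We first show that $X$ is unbounded on $(-\infty,0]$ also when $b\equiv0$. Suppose that it is bounded. Let $\eta_R(x_1)\geq0$ be a cutoff function equal to $1$ for $|x_1|\leq R$ and to $0$ for $|x_1|\geq R+1$, with $|\eta_R'|\leq2$. The local energy
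\[
J_R(t)=\int_\Omega\eta_R\Big(\frac12A\nabla u\cdot\nabla u-\int_0^uf(x,s)\,ds\Big)dx
\]
is bounded in $t$ and satisfies
\[
J_R'(t)=-\int_\Omega\eta_R(\partial_tu)^2dx-\int_\Omega\partial_tu\,A\nabla u\cdot\nabla\eta_R\,dx .
\]
The last integral tends to $0$ as $R\to\infty$, uniformly in $t\leq0$. Averaging over long time intervals, we find $t_k\leq0$ such that $\partial_tu(t_k)\to0$ locally in $L^2$. A limit of $u(t_k)$ is then a stationary front, contrary to the hypothesis.

By symmetry we may now assume that $\liminf_{t\to-\infty}X(t)=-\infty$.

Next we show that $E$ has no barrier. Apply Lemma~\ref{lem:sweep} with $y_k=0$, $t_k=0$ and $X(s_k)\to-\infty$. If $\chi$ were a barrier, Lemma~\ref{lem:barrier} (i) would give $\gamma_\theta\leq\chi$ for small $\theta$. Then $S(t)\gamma_\theta$ would increase to a stationary front, which is excluded.

Now let $r_k\to-\infty$ and $y_k=X(r_k)$, and suppose that $E^{y_k}\to E'$. After passing to a subsequence, there are three possibilities.
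\begin{itemize}\setlength\itemsep{0pt}
\item If $y_k$ is bounded, then $E'$ is a translate of $E$ and has no barrier.
\item If $y_k\to-\infty$, choose $t_k=0$ and $s_k<0$ with $X(s_k)\leq y_k-k$.
\item If $y_k\to+\infty$, then $X$ is also unbounded above on $(-\infty,0]$. Choose $t_k\leq0$ with $X(t_k)\geq y_k+k$, and then $s_k<t_k$ with $X(s_k)\leq0$.
\end{itemize}
In the last two cases Lemma~\ref{lem:neutral} applies. Thus $E'$ is always neutral.

By Proposition~\ref{prop:order} (a), $u$ is monotone in time. It tends to $0$ locally along a sequence $t\to-\infty$. Hence $\partial_tu>0$ and $X(t)\to-\infty$ as $t\to-\infty$. If $X(t)$ did not tend to $+\infty$ as $t\to+\infty$, then $u(t)$ would increase to a stationary front. This proves (i).

Let $\widetilde u$ be another front and fix $x_0$. Since $u(t,x_0)$ takes every value in $(0,1)$, there is $\tau$ with $u(\tau,x_0)=\widetilde u(0,x_0)$. Lemma~\ref{lem:hull} gives $\widetilde u=u(\cdot+\tau)$, which proves (ii). The last argument applies to any crossing front $u$. Since such a front is not stationary, the converse statement follows as well.
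\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Let $U$ be the crossing front and $E'=\lim E^{y_k}$. Choose $t_k$ so that $U(t_k,\cdot+y_ke_1)$ has mean $\theta$. Then $X(t_k)-y_k$ is bounded. A limit of $U(t_k+\cdot,\cdot+y_ke_1)$ is a front in $E'$ whose slice at time $0$ has mean $\theta$. By Lemma~\ref{lem:hull}, two such slices are ordered, so they are equal.

Every $\Psi(E',\theta)$ is thus a slice of a front that satisfies \eqref{front} at the same rate as $U$. If $(E_j,\theta_j)\to(E',\theta)$, then every subsequence of $\Psi(E_j,\theta_j)$ has a limit point that is a slice of a front in $E'$ with mean $\theta$. This limit point must be $\Psi(E',\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:branch}]
Let $u$ be a front from infinity. All its $\alpha$-limits lie in neutral media, by Lemma~\ref{lem:neutral} with $t_k=0$. Proposition~\ref{prop:order} (a) and the strong maximum principle give $\partial_tu>0$.

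Let $\widetilde u$ be another front from infinity. Both fronts tend to $0$ locally as $t\to-\infty$, so $u(s,x_0)=\widetilde u(\tau,x_0)$ for some $s$, $\tau$ and $x_0$. By Proposition~\ref{prop:order} (b), the fronts $u(s+\cdot)$ and $\widetilde u(\tau+\cdot)$ are ordered. Since they touch, they coincide.

The minimality is proved as in \cite{MJ}. Choose $R$ such that $v\geq1-\delta_0$ for $x_1\leq-R$. For sufficiently negative $t$, we have $u\leq\delta_0$ for $x_1\geq-R$. Lemma~\ref{lem:tail} gives $u\leq v$ at those times, and hence at all times.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:attract} on the Cauchy problem}

\begin{proof}
By Theorem~\ref{thm:unique}, $\partial_tU>0$. By Lemma~\ref{lem:hull}, Lemma~\ref{lem:slow} applies to $U$. With $m$ and $\kappa$ as in that lemma, put
\[
g(s)=\frac{\kappa\sigma}4\int_{-\infty}^{s-1}e^{-\sigma(s-r)/2}m(r)\,dr .
\]
This function is positive, bounded and Lipschitz, and $e^{\sigma s/2}g(s)$ is nondecreasing. By \eqref{slow}, $g\leq m$.

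We claim that the integral of $g$ over each half-line diverges. Take points $x^n\in\Omega$, $n\in\mathbb Z$, with first coordinate $3Mn$. The time intervals $I_n$ on which $\frac14\leq U(t,x^n)\leq\frac34$ are disjoint, because $x^n\in\CC(t)$ for $t\in I_n$. They tend to $\pm\infty$ as $n\to\pm\infty$. The Harnack inequality gives $\partial_tU(t,x^n)\leq Cm(t+1)$ on $I_n$, so $\int_{I_n}m(t+1)\,dt\geq1/(2C)$. The claim follows from Fubini's theorem.

Let $0<\ep\leq\delta_0/2$, and let $\xi_\pm$ solve
\begin{equation}\label{clock}
\xi_\pm'=1\pm r_\pm(t),\qquad r_\pm(t)=\frac{(K+\sigma)\ep e^{-\sigma t}}{g(\xi_\pm(t))} .
\end{equation}
The derivative of $\int_0^{\xi_\pm(t)}g$ is bounded, so $\xi_\pm$ exist for all $t\geq0$. As in \cite{FM}, the functions
\[
\min\{1,\ U(\xi_+(t))+\ep e^{-\sigma t}\},\qquad\max\{0,\ U(\xi_-(t))-\ep e^{-\sigma t}\}
\]
are a supersolution and a subsolution. Outside the core this follows from \eqref{f}. In the core it follows from $\partial_tU\geq g$.

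We drop the subscript and study \eqref{clock}. Suppose that $r(t_0)<\frac12$ for some $t_0$. As long as $r\leq\frac12$ we have $0<\xi'\leq\frac32$. The monotonicity of $e^{\sigma s/2}g(s)$ then gives $r(t)\leq r(t_0)e^{-\sigma(t-t_0)/4}$. This bound therefore holds for all $t\geq t_0$, and
\begin{equation}\label{shift}
|\xi(t)-\xi(t_0)-(t-t_0)|\leq4r(t_0)/\sigma\qquad(t\geq t_0).
\end{equation}
Such a $t_0$ always exists. Indeed, if $r\geq\frac12$ for all $t$, then
\[
\Big|\frac d{dt}\int_0^{\xi(t)}g\Big|\leq3(K+\sigma)\ep e^{-\sigma t}.
\]
Then $\xi$ is bounded, and so $r\to0$, a contradiction.

Now take $\ep=\delta_0/2$. If $\xi_+(0)$ and $-\xi_-(0)$ are large enough, then $u_0$ lies between the subsolution and the supersolution at $t=0$. By \eqref{shift} there is $T>0$ such that
\begin{equation}\label{sandwich}
U(t-T)-e^{-\sigma t}\leq u(t)\leq U(t+T)+e^{-\sigma t}\qquad(t\geq0).
\end{equation}
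If $\|\partial_tU(t)\|\to0$ as $t\to+\infty$, this already proves the theorem, with $\tau=0$.

Otherwise choose $t_k\to+\infty$ along which $\|\partial_tU(t_k)\|$ is bounded away from $0$. Recenter $U$ and $u$ at $(t_k,X(t_k))$, and take limits $w$ and $\widetilde w$. Then $\partial_tw>0$, and \eqref{sandwich} gives $w(\cdot-T)\leq\widetilde w\leq w(\cdot+T)$. So $\widetilde w$ is a front. It agrees at some point with $w(\cdot+\tau)$ for some $|\tau|\leq T$, and hence $\widetilde w=w(\cdot+\tau)$ by Lemma~\ref{lem:hull}. Using \eqref{sandwich} far from the interface, we conclude that
\[
\ep_k:=\|u(t_k)-U(t_k+\tau)\|\to0 .
\]
Since $\partial_tw>0$, the numbers $g(t_k+\tau)$ are bounded away from $0$. We restart the construction at time $t_k$, with $\ep=\ep_k$ and $\xi_\pm(0)=t_k+\tau$. Then $r_\pm(0)\leq C\ep_k$. By \eqref{shift} and the boundedness of $\partial_tU$,
\[
\|u(t)-U(t+\tau)\|\leq C\ep_k\qquad\hbox{for all }t\geq t_k ,
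\]
with $C$ independent of $k$. Letting $k\to\infty$ completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
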